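# A Gaussian proof of the Bez–Sugimoto spectral theorem for smoothing estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bez and Sugimoto diagonalised the operator behind the Kato–Yajima smoothing estimate. Their theorem gives the sharp constant and all extremisers. We prove it, for all dimensions and exponents in its statement, by computing the weighted space-time inner product of two Gaussian solutions. The proof uses no Bessel functions, orthogonal polynomials, distributions or Plancherel theorem. We also give a self-contained derivation of their extremiser criterion for general radial weights, starting from the same Gaussian identity.

## 1. The theorem and its known proofs

Let $d\ge2$, and let $\sigma$ be surface measure on $\mathbb S^{d-1}$. Write $\langle\cdot,\cdot\rangle_\sigma$ for the inner product of $L^2(\sigma)$, and $\mathcal A_k$ for the space of homogeneous harmonic polynomials of degree $k$.

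We use the standard fact that the spaces $\mathcal A_k$ are mutually orthogonal in $L^2(\sigma)$ and have dense span [14, Ch. IV]. Consequently $L^2(\mathbb R^d)=\bigoplus_{k\ge0}\mathfrak H_k$, where $\mathfrak H_k$ is spanned by the square-integrable functions $P(\xi)h(|\xi|)$ with $P\in\mathcal A_k$. The space $\mathfrak H_0$ consists of the radial functions. Let $\Pi_k$ be the orthogonal projection onto $\mathfrak H_k$.

For $1-\frac d2<a<\frac12$, put
$$
Sf(x,t)=|x|^{a-1}\int_{\mathbb R^d}e^{i(x\cdot\xi+t|\xi|^2)}\,|\xi|^af(\xi)\,d\xi .
$$
We first take $f$ in $X=L^2(\mathbb R^d,(1+|\xi|)^{2d}d\xi)$, which contains the Schwartz class. Since $|2a|<d$, Cauchy–Schwarz shows that $f\mapsto Sf(x,t)$ is a bounded functional on $X$ whenever $x\neq0$.

**Theorem 1** (Bez–Sugimoto [1, Theorem 1.5]). *The operator $S$ extends to a bounded operator $L^2(\mathbb R^d)\to L^2(\mathbb R^{d+1})$, and*
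$$
S^*S=\sum_{k\ge0}\Lambda_k\Pi_k,\qquad
\Lambda_k=2^{d-1}\pi^{d+\frac12}\,\frac{\Gamma(\frac12-a)\,\Gamma(k+\frac d2+a-1)}{\Gamma(1-a)\,\Gamma(k+\frac d2-a)} .
$$
*The numbers $\Lambda_k$ decrease strictly to $0$. In particular $\|S\|^2=\Lambda_0$, and $\|Sf\|_2^2=\Lambda_0\|f\|_2^2$ if and only if $f$ is radial.*

With $b=\frac d2+a-1$, the factor $\Gamma(k+b)$ appears in [1] as $(-1)^k\Gamma(b)\Gamma(1-b)/\Gamma(1-b-k)$. The two forms agree by $\Gamma(s+1)=s\Gamma(s)$, the second being read as a limit when $b$ is an integer.

Taking $f=\widehat{u_0}$, the theorem shows that the best constant in
$$
\big\||x|^{a-1}|\nabla|^ae^{-it\Delta}u_0\big\|_{L^2(\mathbb R^{d+1})}\le C\|u_0\|_2
$$
is $C=(2\pi)^{-d/2}\Lambda_0^{1/2}$, and that the extremisers are exactly the nonzero radial data.

### Previous work

The estimate is due to Kato and Yajima [6]; see [15, 18] for the full range of $a$. The sharp constant was found by Simon [11] for $a=0$ and by Watanabe [18]. Other treatments of the sharp estimate are due to Chen [4] and Ozawa and Rogers [8].

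I know of two proofs of the full diagonalisation.

1. **Through the Funk–Hecke theorem** ([1], developed in [2, 3]). The distributional Fourier transform of $|x|^{2a-2}$ expresses $S^*S$ as an integral operator whose kernel contains $\delta(|\xi|^2-|\eta|^2)$. This reduces to a Riesz kernel on the sphere. The Funk–Hecke theorem gives its eigenvalues as integrals of Gegenbauer polynomials, which are then evaluated from a table.

2. **Through Bessel functions** ([1, §4, Remark 3], based on Walther [17]; see also [5]). Plancherel's theorem in time and Bochner's formula for the Fourier transform of a spherical harmonic give the eigenvalues as multiples of $\int_0^\infty J_\nu(r)^2r^{2a-1}dr$. Their values are quoted from the Weber–Schafheitlin formula [19, p. 403].

For $a=0$, Suzuki [16] recently proved an equivalent identity for the harmonic oscillator, using a Laguerre expansion and a tabulated Laguerre integral.

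### What is new

Each of these proofs first represents the eigenvalue as an integral of special functions, and then needs a separate result to evaluate it. The proof in Section 2 has neither stage. We choose a spanning family on which $S$ is elementary, and read off the diagonalisation and the eigenvalues together from its inner products. Boundedness of $S$ is not assumed, and there are no case distinctions in $d$, $a$ or $k$.

The only integral evaluations taken as known are Euler's gamma and beta integrals:
$$
\int_0^\infty r^{2s-1}e^{-cr^2}dr=\frac{\Gamma(s)}{2c^{s}}\qquad(s>0,\ \operatorname{Re}c>0),\tag{1}
$$
$$
\int_{\mathbb R}(m^2+t^2)^{a-1}dt=m^{2a-1}\,\frac{\sqrt\pi\,\Gamma(\frac12-a)}{\Gamma(1-a)}\qquad(m>0,\ a<\tfrac12).\tag{2}
$$
All complex powers are principal. We also use uniqueness for the Laplace transform, in the following form.

**(U)** *If $F(r)e^{-r^2}\in L^1(0,\infty)$ and $\int_0^\infty F(r)e^{-ur^2}dr=0$ for $u=1,2,\dots$, then $F=0$ a.e.*

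Indeed, the substitution $y=e^{-r^2}$ produces an integrable function on $(0,1)$ with all moments zero. It vanishes by the Weierstrass approximation theorem.

The ingredients are classical. Step 1 below is Hecke's identity with its usual proof [13, Ch. III]. The time integral in Step 2 is a case of Cauchy's beta integral. Testing an identity on Gaussians is a familiar device in Fourier analysis [7, 13, 14]. The contribution here is the observation that this device alone proves Theorem 1; I have not found that argument in the literature.

## 2. Proof of Theorem 1

For $P\in\mathcal A_k$ and $u>0$, set
$$
g_{P,u}(\xi)=|\xi|^{-a}P(\xi)e^{-u|\xi|^2}\in X\cap\mathfrak H_k ,
$$
and write $n=k+\frac d2$. Let $G$ be the linear span of all these functions, over all $k$, $P$ and $u$.

### Step 1. The image of a Gaussian

For $z>0$ and $y\in\mathbb R^d$, completing the square and using the mean value property of $P$ gives
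$$
\int e^{y\cdot\xi-z|\xi|^2}P(\xi)\,d\xi
=e^{\frac{y\cdot y}{4z}}\int e^{-z|\eta|^2}P\Big(\eta+\frac y{2z}\Big)d\eta
=e^{\frac{y\cdot y}{4z}}\Big(\frac\pi z\Big)^{d/2}P\Big(\frac y{2z}\Big).
$$
The outer expressions are holomorphic in $y\in\mathbb C^d$ and in $\operatorname{Re}z>0$, so they agree there. Taking $y=ix$,
$$
\int e^{ix\cdot\xi-z|\xi|^2}P(\xi)\,d\xi=\pi^{d/2}(i/2)^k\,z^{-n}P(x)\,e^{-|x|^2/(4z)} .\tag{3}
$$
Thus $Sg_{P,u}(x,t)$ is $|x|^{a-1}$ times the right side of (3), with $z=u-it$.

### Step 2. Inner products

We claim that for $P\in\mathcal A_k$, $Q\in\mathcal A_l$ and $u,v>0$,
$$
\langle Sg_{P,u},Sg_{Q,v}\rangle=\Lambda_k\,\langle g_{P,u},g_{Q,v}\rangle .\tag{4}
$$

First let $l=k$. Polar coordinates and (1) give
$$
\langle g_{P,u},g_{Q,v}\rangle=\langle P,Q\rangle_\sigma\,\frac{\Gamma(n-a)}{2(u+v)^{n-a}} .\tag{5}
$$

Put $z=u-it$ and $\zeta=v+it$. Both lie in the right half-plane. Hence so does $\frac1z+\frac1\zeta=\frac{u+v}{z\zeta}$, and $z^s\zeta^s=(z\zeta)^s$ for real $s$. Since $n+a-1>0$, Step 1 and (1) give
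$$
\begin{aligned}
\int_{\mathbb R^d}Sg_{P,u}\,\overline{Sg_{Q,v}}\,dx
&=\frac{\pi^d\langle P,Q\rangle_\sigma}{4^k(z\zeta)^n}\int_0^\infty r^{2(n+a-1)-1}\exp\Big(-\frac{u+v}{4z\zeta}\,r^2\Big)dr\\
&=\pi^d\,2^{d+2a-2}\,\langle P,Q\rangle_\sigma\,\frac{\Gamma(n+a-1)}{2(u+v)^{n+a-1}}\;(z\zeta)^{a-1}.
\end{aligned}\tag{6}
$$

Only the last factor depends on $t$, and it does not depend on $k$ or $d$. It equals $(u-it)^{a-1}(v+it)^{a-1}$, which is holomorphic in the strip $-u<\operatorname{Im}t<v$. It is $O(|t|^{2a-2})$ at infinity in this strip, and $2a-2<-1$. So we may move the line of integration to the middle of the strip, $\operatorname{Im}t=\frac{v-u}2$. With $m=\frac{u+v}2$, formula (2) gives
$$
\int_{\mathbb R}(z\zeta)^{a-1}dt=\int_{\mathbb R}(m^2+t^2)^{a-1}dt
=\Big(\frac{u+v}2\Big)^{2a-1}\frac{\sqrt\pi\,\Gamma(\frac12-a)}{\Gamma(1-a)} .
$$
The integral of (6) over $t$ is therefore
$$
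2^{d-1}\pi^{d+\frac12}\,\frac{\Gamma(\frac12-a)}{\Gamma(1-a)}\cdot\langle P,Q\rangle_\sigma\,\frac{\Gamma(n+a-1)}{2(u+v)^{n-a}},
$$
which is $\Lambda_k$ times (5).

When $(Q,v)=(P,u)$ the integrand is nonnegative, so the calculation shows that $Sg_{P,u}\in L^2(\mathbb R^{d+1})$. By Cauchy–Schwarz, this justifies Fubini's theorem for every pair, and (4) holds for $l=k$. For $l\ne k$, both sides of (4) vanish on integrating over spheres, because $\langle P,Q\rangle_\sigma=0$.

### Step 3. The space $G$ is dense in $X$

Suppose that $f\in X$ is orthogonal to $G$ in $X$. For each $P\in\mathcal A_k$, the function
$$
F(r)=(1+r)^{2d}\,r^{k+d-1-a}\,\langle f(r\,\cdot),P\rangle_\sigma
$$
satisfies $\int_0^\infty F(r)e^{-ur^2}dr=\langle f,g_{P,u}\rangle_X=0$ for all $u>0$, with absolute convergence. By (U), $F=0$ a.e. Thus $\Pi_kf=0$ for every $k$, and $f=0$.

### Step 4. Conclusion

The numbers $\Lambda_k$ are positive, and
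$$
\frac{\Lambda_{k+1}}{\Lambda_k}=1-\frac{1-2a}{k+\frac d2-a}<1 .
$$
So they decrease strictly, and they tend to $0$ because the harmonic series diverges. In particular $A=\sum_k\Lambda_k\Pi_k$ is bounded. By (4),
$$
\langle Sf,Sh\rangle=\langle Af,h\rangle\qquad(f,h\in G).\tag{7}
$$

Given $f\in X$, choose $f_j\in G$ with $f_j\to f$ in $X$. Then $Sf_j\to Sf$ pointwise for $x\neq0$, and $(Sf_j)$ is Cauchy in $L^2$ by (7). Hence $Sf_j\to Sf$ in $L^2$, and (7) holds on $X$. Since $X$ is dense in $L^2$, the operator $S$ extends boundedly and $S^*S=A$. Finally,
$$
\Lambda_0\|f\|_2^2-\|Sf\|_2^2=\sum_{k\ge1}(\Lambda_0-\Lambda_k)\|\Pi_kf\|_2^2 .
$$
This is nonnegative, and it vanishes exactly when $f$ is radial. ∎

The proof also explains the range of $a$. The condition $a>1-\frac d2$ makes the space integral in (6) converge when $k=0$, and $a<\frac12$ makes the time integral converge.

## 3. The extremiser criterion for general radial weights

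Nothing from here on is needed for Theorem 1. This section proves the other result that [1] calls a main result. Its statement involves Bessel functions, and the mechanism, Plancherel's theorem in time, is Walther's [17]. We derive the one Bessel formula needed from (3), and we do not need the continuity hypothesis of [1].

Let $w,\psi:(0,\infty)\to[0,\infty)$ be measurable. Let $\phi:(0,\infty)\to\mathbb R$ be injective and differentiable, with $\phi'\ne0$ a.e., as the following definition requires. With $\nu(k)=k+\frac d2-1$, put
$$
\alpha_k(\rho)=\frac{\rho\,\psi(\rho)^2}{|\phi'(\rho)|}\int_0^\infty J_{\nu(k)}(r\rho)^2\,r\,w(r)\,dr,\qquad
\alpha=\sup_k\operatorname*{ess\,sup}_{\rho>0}\alpha_k(\rho).
$$
For continuous $\alpha_k$, as in [1], the essential supremum is the supremum. On the dense space $D=\{f\in L^2:\psi(|\cdot|)f\in L^1\}$, define
$$
\mathcal Sf(x,t)=w(|x|)^{1/2}\int e^{i(x\cdot\xi+t\phi(|\xi|))}\,\psi(|\xi|)f(\xi)\,d\xi .
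$$

**Theorem 2** (Walther [17]; Bez–Sugimoto [1, Theorem 1.2]). *We have $\|\mathcal S\|^2=(2\pi)^{d+1}\alpha$. If $\alpha<\infty$, the norm is attained at a nonzero $f\in L^2$ if and only if, for some $k$, the set $\{\rho:\alpha_k(\rho)=\alpha\}$ has positive measure.*

*Proof.* Let $P\in\mathcal A_k$ and $\nu=\nu(k)$. Integrating the defining series
$$
J_\nu(\rho)=\sum_{p\ge0}\frac{(-1)^p(\rho/2)^{2p+\nu}}{p!\,\Gamma(p+\nu+1)}
$$
term by term with (1) gives, with absolute convergence,
$$
\int_0^\infty J_\nu(\rho)\rho^{\nu+1}e^{-u\rho^2}d\rho=(2u)^{-\nu-1}e^{-1/(4u)}\qquad(u>0).
$$
Compare this with (3), written in polar coordinates with $z=u$ and $x=\omega\in\mathbb S^{d-1}$. By (U) and continuity, we obtain Bochner's formula
$$
\int e^{i\rho\,\omega\cdot\theta}P(\theta)\,d\sigma(\theta)=(2\pi)^{d/2}i^k\rho^{1-d/2}J_\nu(\rho)P(\omega).\tag{8}
$$

Choose a real orthonormal basis $(Y_j)$ of $L^2(\sigma)$ with $Y_j\in\mathcal A_{k_j}$, and put $f_j(\rho)=\rho^{(d-1)/2}\langle f(\rho\,\cdot),Y_j\rangle_\sigma$. The map $f\mapsto(f_j)$ is unitary from $L^2(\mathbb R^d)$ onto $\bigoplus_jL^2(0,\infty)$. For $f\in D$, Fubini's theorem and (8) give
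$$
\langle\mathcal Sf(r\,\cdot,t),Y_j\rangle_\sigma
=(2\pi)^{d/2}i^{k_j}r^{1-d/2}w(r)^{1/2}\int_0^\infty e^{it\phi(\rho)}\rho^{1/2}\psi(\rho)J_{\nu(k_j)}(r\rho)f_j(\rho)\,d\rho .\tag{9}
$$
For $h\in L^1(0,\infty)$, the substitution $\tau=\phi(\rho)$ and Plancherel's theorem give the following identity in $[0,\infty]$:
$$
\int_{\mathbb R}\Big|\int_0^\infty e^{it\phi(\rho)}h(\rho)\,d\rho\Big|^2dt=2\pi\int_0^\infty\frac{|h(\rho)|^2}{|\phi'(\rho)|}\,d\rho .
$$
The substitution is valid for every injective, everywhere differentiable $\phi$ [10, Theorem 7.26]. Now take the squared modulus of (9), integrate against $dt\,r^{d-1}dr$, and sum over $j$. By Parseval and Tonelli,
$$
\|\mathcal Sf\|_2^2=(2\pi)^{d+1}\sum_j\int_0^\infty\alpha_{k_j}(\rho)\,|f_j(\rho)|^2\,d\rho .\tag{10}
$$

Hence $\|\mathcal S\|^2\le(2\pi)^{d+1}\alpha$. Given $c<\alpha$, choose $j$ and a bounded set $E$ of positive measure on which $\alpha_{k_j}>c$ and $\psi$ is bounded. Taking $f_j=\mathbf 1_E$ and all other components zero gives $f\in D$ and $\|\mathcal S\|^2\ge(2\pi)^{d+1}c$. This proves the formula for the norm.

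If $\alpha<\infty$, then (10) extends to $L^2$ by continuity. So $f$ attains the norm exactly when
$$
\sum_j\int_0^\infty(\alpha-\alpha_{k_j})|f_j|^2\,d\rho=0,
$$
that is, when each $f_j$ vanishes a.e. outside $\{\alpha_{k_j}=\alpha\}$. A nonzero such $f$ exists exactly when one of these sets has positive measure. ∎

## 4. The inputs of the earlier proofs, as corollaries

The evaluations on which the two earlier proofs rest now follow from Theorem 1.

**The Weber–Schafheitlin integral.** For $(w,\psi,\phi)=(r^{2a-2},r^a,r^2)$ we have $\mathcal S=S$. By scaling, $\alpha_k$ is the constant $\frac12\int_0^\infty J_{\nu}(r)^2r^{2a-1}dr$, where $\nu=\nu(k)$. Comparing (10) with Theorem 1 gives
$$
\int_0^\infty J_\nu(r)^2r^{2a-1}dr=\frac{2\Lambda_k}{(2\pi)^{d+1}}
=\frac{\Gamma(\frac12-a)\,\Gamma(\nu+a)}{2\sqrt\pi\,\Gamma(1-a)\,\Gamma(\nu+1-a)} .\tag{11}
$$
More generally, let $w(r)=r^{2a-2}$ and $\psi(\rho)^2=\lambda|\phi'(\rho)|\rho^{2a-1}$. Then (10) and (11) give $\mathcal S^*\mathcal S=2\lambda\sum_k\Lambda_k\Pi_k$, which is the extension to other dispersion relations noted in [1].

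**The Riesz kernel on the sphere** [1, Theorem 1.6]. Recall that $b=\frac d2+a-1$, and let
$$
Th(\omega)=\frac12\int|\theta-\omega|^{-2b}h(\theta)\,d\sigma(\theta),\qquad
\mathcal Eh(x)=\int e^{ix\cdot\theta}h(\theta)\,d\sigma(\theta).
$$
Since $0<2b<d-1$, the kernel of $T$ is integrable on the sphere. By Schur's test, $T$ is bounded and self-adjoint on $L^2(\sigma)$.

Insert $|x|^{2a-2}=\Gamma(1-a)^{-1}\int_0^\infty\tau^{-a}e^{-\tau|x|^2}d\tau$ and use (3) with $P=1$:
$$
\begin{aligned}
\int|\mathcal Eh|^2|x|^{2a-2}dx
&=\frac{\pi^{d/2}}{\Gamma(1-a)}\int_0^\infty\!\!\iint\tau^{-b-1}e^{-|\theta-\omega|^2/(4\tau)}h(\theta)\overline{h(\omega)}\,d\sigma(\theta)\,d\sigma(\omega)\,d\tau\\
&=\frac{2\pi^{d/2}4^b\,\Gamma(b)}{\Gamma(1-a)}\,\langle Th,h\rangle_\sigma .
\end{aligned}
$$
The triple integral converges absolutely because $\langle T|h|,|h|\rangle_\sigma<\infty$. By (8), Parseval and (11), the left side also equals $\pi^{-1}\sum_j\Lambda_{k_j}|\langle h,Y_j\rangle_\sigma|^2$. Hence $T$ acts on $\mathcal A_k$ as multiplication by
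$$
\frac{\Gamma(1-a)\,\Lambda_k}{2\pi^{d/2+1}4^b\,\Gamma(b)}
=\frac{\pi^{(d-1)/2}}{2^{2a}}\,\frac{\Gamma(\frac12-a)\,\Gamma(k+b)}{\Gamma(b)\,\Gamma(k+\frac d2-a)} .
$$
These numbers decrease to $0$ and each $\mathcal A_k$ is finite-dimensional, so $T$ is compact.

For the related sharp trace estimates on the sphere, see [3, 9]. For the Funk–Hecke theorem, which is not used anywhere above, see [12].
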